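\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\pka}{\partial_{\kappa}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\DeclareMathOperator{\wid}{wd}

\begin{document}

\title{Sublinearly Morse boundary of acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $G$ is a finitely generated acylindrically hyperbolic group and $\mu$ is a non-elementary measure with finite first moment, then a $\kappa$-Morse boundary of $G$ is a model for the Poisson boundary of $(G,\mu)$. The function $\kappa$ is read off from the tail of $\mu$, and is $\log$ when $\mu$ has an exponential moment. Both $\kappa$ and the moment condition are optimal whenever $G$ is finitely presented and not hyperbolic, in particular for every admissible group. We also show by an example that acylindrical hyperbolicity cannot be weakened to the existence of a Morse element.
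\end{abstract}

\maketitle

\section{Introduction}

Qing, Rafi and Tiozzo \cite{QRT19,QRT20} attach to a finitely generated group $G$ and a sublinear function $\kappa$ a metrizable space $\pka G$, the $\kappa$-Morse boundary, which is invariant under quasi-isometry. It is meant to be large enough to contain the limits of random walks. We say that $\pka G$ \emph{models} $(G,\mu)$ if almost every sample path of the $\mu$-random walk converges to a point of $\pka G$, and $\pka G$ with the hitting measure is the Poisson boundary of $(G,\mu)$.

For finitely supported measures this is known for several classes of groups. It holds for relatively hyperbolic groups with $\kappa=\log$ and for mapping class groups with $\kappa=\log^p$, where $p$ is the complexity \cite{QRT20}. It holds for rank-one CAT(0) groups with some $\kappa$ \cite{GQR22}. Nguyen and Qing \cite{NQ22} obtain $\kappa=\log^p$ in the hierarchically hyperbolic setting. They prove that CAT(0) admissible groups are hierarchically hyperbolic, which gives $\kappa=\log^3$ for these groups; the hierarchical structure was extended to all admissible groups in \cite{HRSS22}. In this paper we treat all acylindrically hyperbolic groups and all measures with finite first moment, and we find the best $\kappa$.

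\medskip
\noindent\textbf{A basic example.} The group $\mathbb Z^2*\mathbb Z$ suggests what to expect. A $\kappa$-Morse ray at distance $n$ from the identity can only travel $O(\kappa(n))$ inside a flat. By time $n$ a random walk has repeated one generator of $\mathbb Z^2$ about $\log n$ times in a row, so $\kappa$ should be at least logarithmic. If the walk makes long jumps in $\mathbb Z^2$, then its $n$-th jump should also have length $O(\kappa(n))$. We show that these two requirements are enough in general.
\medskip

Call $\kappa$ \emph{regular} if, for large $t$, the ratio $\kappa(t)/\log(t/\kappa(t))$ is within a constant factor of a non-decreasing function. Examples are $\log^p t$ for $p\ge1$, $t^{1/p}$ for $p>1$, and $t/\log t$. Non-elementary measures are defined in Section~\ref{pre:AH}. They include the \emph{generating} measures, whose support generates $G$ as a semigroup.

\begin{introthm}\label{thm:A}
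Let $G$ be a finitely generated acylindrically hyperbolic group and let $\mu$ be a non-elementary probability measure on $G$.
\begin{enumerate}
\item If $\mu$ has finite first moment, then $\pka G$ models $(G,\mu)$ for some sublinear function $\kappa$.
\item $\pka G$ models $(G,\mu)$ for every regular $\kappa$ such that
\begin{equation}\label{eq:tail}
\sum_{n\ge1}\mu\{g:|g|>C\kappa(n)\}<\infty\quad\text{for some }C>0.
\end{equation}
In particular one can take $\kappa=\log$ if $\mu$ has a finite exponential moment, and $\kappa(t)=(1+t)^{1/p}$ if $\mu$ has finite $p$-th moment, $p>1$.
\end{enumerate}
In both cases, for almost every sample path $(w_n)$ there is a $\kappa$-Morse geodesic ray $\gamma$ in the Cayley graph with $d(w_n,\gamma)=O(\kappa(n))$.
\end{introthm}

The theorem applies to all admissible groups, CAT(0) or not, and to hierarchically hyperbolic groups acting non-elementarily on their top-level hyperbolic space. For these it replaces $\log^p$ by $\log$. It also applies to groups such as $\operatorname{Out}(F_n)$, $n\ge3$, which are not hierarchically hyperbolic.

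The next result shows that Theorem~\ref{thm:A} is sharp in each group separately. Given a probability measure $\theta$ on the positive integers, say that $\mu$ is \emph{dominated} by $\theta$ if $\mu\{g:|g|>t\}\le\theta\{r:r>t\}$ for all $t$.

\begin{introthm}\label{thm:B}
Let $G$ be a finitely presented acylindrically hyperbolic group which is not hyperbolic, for instance an admissible group.
\begin{enumerate}
\item Let $\mu$ be generating, with a finite exponential moment, and let $\kappa$ be any sublinear function. Then $\pka G$ models $(G,\mu)$ if and only if $\liminf_{t\to\infty}\kappa(t)/\log t>0$.
\item Let $\kappa$ be regular. Then $\pka G$ models $(G,\mu)$ for every generating $\mu$ dominated by $\theta$ if and only if $\sum_n\theta\{r:r>C\kappa(n)\}<\infty$ for some $C$.
\item If $\theta$ has infinite mean, there is a symmetric generating $\mu$ dominated by $\theta$ such that no $\pka G$ models $(G,\mu)$.
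\end{enumerate}
\end{introthm}

In each negative case we show that $\pka G$ carries no $\mu$-stationary probability measure at all. This part does not use acylindrical hyperbolicity. It also rules out $\kappa=o(\log)$ for the simple random walk on every non-hyperbolic finitely generated group. For comparison, the ordinary Morse boundary was shown to be a null set for certain relatively hyperbolic and hierarchically hyperbolic groups in \cite{CDG20}.

One might hope that Theorem~\ref{thm:A} holds for every non-amenable group with non-empty Morse boundary. In the appendix we show that it does not.

\begin{introthm}\label{thm:C}
There is a finitely generated group $G$ with property (T) and with a Morse element of infinite order such that, for every $\kappa$, the boundary $\pka G$ carries no stationary probability measure for the simple random walk.
\end{introthm}

This group is infinitely presented, and we do not know a finitely presented example.

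The proof of Theorem~\ref{thm:A} uses no hierarchy and no distance formula. We find along the sample path a chain of \emph{gates}, each of which can be crossed quickly only near one point. A quasi-geodesic must cross all of them, so it cannot afford to stay away from the path for long. The property of gates is a form of Sisto's geometric separation \cite{Sis16}; see also \cite{DY26}. Mathieu and Sisto \cite{MS20} used it in a similar length comparison to prove logarithmic tracking in acylindrically hyperbolic groups under an exponential moment. Our chain comes from a variant of Gou\"ezel's pivotal times \cite{Gou22}. Choi \cite{Cho22} used pivotal times to obtain the tracking rates $o(n^{1/p})$ and $O(\log n)$ in the presence of contracting elements, including for hierarchically hyperbolic groups. So the tracking estimate in Theorem~\ref{thm:A} was known in those cases. What we add is the Morse property of the ray with the same function $\kappa$, and the removal of both the contraction hypothesis and the exponential moment.

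\section{Preliminaries}

We recall the $\kappa$-Morse boundary in Section~\ref{pre:kappa}, Poisson boundaries in Section~\ref{pre:RW}, and the groups under study in Section~\ref{pre:AH}. Throughout, $G$ has a finite symmetric generating set $S$, Cayley graph $\Gamma$ and word metric $d$. We write $|g|=d(1,g)$, and $B(x,r)$ is a closed ball. A \emph{$q$-path} is an edge path $p$ in $\Gamma$ with $|s-t|\le q\,d(p(s),p(t))+q$ for all integer times $s,t$.

\subsection{$\kappa$-Morse boundary}\label{pre:kappa}
A sublinear function $\kappa\colon[0,\infty)\to[1,\infty)$ is assumed to be non-decreasing and concave, with $\kappa(t)/t\to0$. Thus $\kappa(ct)\le c\kappa(t)$ for $c\ge1$. As a sublinear function, $\log$ means $\log(e+t)$. We write $\kappa\succ\log$ if $\liminf\kappa(t)/\log t>0$. Regular functions satisfy $\kappa\succ\log$. Put
\[
\calN_\kappa(\gamma,m)=\{x: d(x,\gamma)\le m\kappa(|x|)\}.
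\]
Quasi-geodesic rays are continuous and start at $1$. For such a ray $\beta$, let $\beta_r$ be its first point at distance $r$ from $1$, and $\beta|_r$ the segment ending there.

\begin{definition}[\cite{QRT20}]\label{def:Morse}
A quasi-geodesic ray $\gamma$ is \emph{$\kappa$-Morse} if there is a proper function $m(q,Q)\ge\max(q,Q)$ with the following property. For every $r>0$ and every function $\kappa'(t)=o(t)$ there is $R$ such that, for each $(q,Q)$-quasi-geodesic ray $\beta$ with $m(q,Q)\le r/(2\kappa(r))$,
\[
d(\beta_R,\gamma)\le\kappa'(R)\quad\Longrightarrow\quad\beta|_r\subset\calN_\kappa(\gamma,m(q,Q)).
\]
The boundary $\pka G$ is the set of $\kappa$-Morse rays modulo the relation $d(\beta_r,\gamma_r)=o(r)$.
\end{definition}

We need only the following facts about the topology.

\begin{theorem}[\cite{QRT20}]\label{thm:QRT}
The space $\Gamma\cup\pka G$ is metrizable and $G$ acts on it by homeomorphisms. Each $\xi\in\pka G$ contains a geodesic ray, and any such ray $\gamma$ has the following properties.
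\begin{enumerate}
\item If $|x_n|\to\infty$ and $d(x_n,\gamma)=O(\kappa(|x_n|))$, then $x_n\to\xi$.
\item For each $q$ there is $m$ such that the following holds for every $r$. If $w\in G$ is close enough to $\xi$, then $|w|\ge r$, and $p|_r\subset\calN_\kappa(\gamma,m)$ for every $q$-path $p$ from $1$ to $w$.
\end{enumerate}
\end{theorem}

Note that $x\in\calN_\kappa(\gamma,m)$ implies $d(x,\gamma(|x|))\le2m\kappa(|x|)$.

\subsection{Random walks and Poisson boundaries}\label{pre:RW}
Let $g_1,g_2,\dots$ be independent with law $\mu$, and put $w_0=1$ and $w_n=g_1\cdots g_n$. If $\mu$ has finite first moment, then $|w_n|/n$ converges almost surely to a constant $\ell$, the \emph{drift}. A Borel probability measure $\nu$ on a $G$-space is \emph{$\mu$-stationary} if $\nu=\sum_g\mu(g)\,g_*\nu$. If $w_n$ converges almost surely to a point $w_\infty\in\pka G$, then the law $\nu$ of $w_\infty$ is stationary and $(\pka G,\nu)$ is a $\mu$-boundary, that is, a quotient of the Poisson boundary. We use Kaimanovich's ray criterion.

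\begin{theorem}[\cite{Kai00}]\label{thm:ray}
Let $\mu$ have finite first moment, and let $(B,\nu)$ be a $\mu$-boundary with boundary map $(w_n)\mapsto w_\infty$. If there are measurable maps $\pi_n\colon B\to G$ with $d(w_n,\pi_n(w_\infty))=o(n)$ almost surely, then $(B,\nu)$ is the Poisson boundary.
\end{theorem}

\subsection{Acylindrically hyperbolic and admissible groups}\label{pre:AH}
Let $G$ act by isometries on a geodesic hyperbolic space $Y$ with base point $o$. A loxodromic element $f$ is \emph{WPD} if, for every $E$ and all large $N$, only finitely many elements of $G$ move both $o$ and $f^No$ by at most $E$.

We call $\mu$ \emph{non-elementary} if, for some such action, the semigroup generated by its support contains two loxodromic elements with disjoint fixed sets in $\partial Y$, one of which is WPD. In an acylindrical action every loxodromic element is WPD. Hence generating measures on acylindrically hyperbolic groups are non-elementary \cite{Osi16}. A hierarchically hyperbolic group acts acylindrically on its top-level space \cite{BHS17}, so for such groups our notion includes the one in \cite{NQ22,QRT20}.

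An \emph{admissible group} \cite{CK02} is the fundamental group of a finite graph of groups, with at least one edge, whose action on the Bass--Serre tree $T$ has the following properties.
\begin{itemize}
\item Each vertex group $G_v$ has center $Z_v\cong\mathbb Z$ with $G_v/Z_v$ non-elementary hyperbolic, and each edge group $G_e$ is $\mathbb Z^2$.
\item Distinct edges at a vertex have non-commensurable stabilizers.
\item For $e=[v,v']$, the groups $G_e\cap Z_v$ and $G_e\cap Z_{v'}$ generate a subgroup of finite index in $G_e$.
\end{itemize}
The next lemma is well known.

\begin{lemma}
An admissible group is finitely presented and not hyperbolic, and its action on $T$ is acylindrical and non-elementary.
\end{lemma}

\begin{proof}
The vertex groups are finitely presented and the edge groups are $\mathbb Z^2$, which gives the first two claims. The common stabilizer of two edges at $v$ is cyclic and contains a finite index subgroup of $Z_v$. So an element fixing a three-edge path with middle edge $e=[v,v']$ has a power in $G_e\cap Z_v\cap Z_{v'}=\{1\}$, and is trivial. This implies acylindricity \cite[Lemma 5.2]{MO15}. The action is cocompact, the vertices have infinite valence, and no vertex group fixes an edge. Hence the action is non-elementary.
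\end{proof}

\section{Random walks track $\kappa$-Morse rays}\label{sec:main}

Theorem~\ref{thm:A} will follow from the next proposition.

\begin{proposition}\label{prop:main}
Let $\mu$ be non-elementary with finite first moment, and let $\kappa\succ\log$. Suppose that almost surely there is $C$ such that
\begin{equation}\label{eq:window}
\sum_{i<t\le j}|g_t|\le C\,(j-i+\kappa(j))\qquad\text{for all }0\le i\le j.
\end{equation}
Then almost surely there is a $\kappa$-Morse geodesic ray $\gamma$ with $d(w_n,\gamma)=O(\kappa(n))$, and $\pka G$ models $(G,\mu)$.
\end{proposition}

Fix an action on $Y$ as in Section~\ref{pre:AH}. For $x,y,z\in G$ put $\rho(x,y)=d_Y(xo,yo)$, and let $(x|y)_z$ be the Gromov product for $\rho$. Choose $\Lambda$ with $\rho\le\Lambda d$. Choose $\delta$ so that
\[
(x|y)_z\ge\min\{(x|u)_z,(u|y)_z\}-\delta
\]
always holds, and every geodesic from $xo$ to $yo$ passes within $(x|y)_z+\delta$ of $zo$.

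\subsection{Constructing gates}
We begin with a Schottky set in the sense of \cite{BMSS,Gou22}. Put $M=8\cdot10^8$.

\begin{lemma}\label{lem:Schottky}
There are $k_0$, $K$ and a set $\Sigma$ of $M$ elements in the support of $\mu^{*k_0}$ such that the following hold with $K'=2K+2\delta$.
\begin{enumerate}
\item For each $x\in G$, at most one $s\in\Sigma$ has $(x|s)_1>K$, and at most one has $(x|s^{-1})_1>K$.
\item $\rho(1,s)>2K'+\delta+\Lambda$ for all $s\in\Sigma$.
\item For $s\in\Sigma$, only finitely many elements move both $o$ and $so$ by at most $2(K'+2\delta+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f,\phi$ be the two loxodromic elements, with $f$ WPD, and put $s_i=\phi^if^N\phi^{M+1-i}$ for $1\le i\le M$. These elements lie in the support of a single convolution power of $\mu$. As $N\to\infty$, the points $s_io$ converge to the distinct points $\phi^if^+$, and the points $s_i^{-1}o$ to the distinct points $\phi^{i-M-1}f^-$. So for $i\ne j$ the products $(s_i|s_j)_1$ and $(s_i^{-1}|s_j^{-1})_1$ are bounded independently of $N$. This gives (1) with $K$ independent of $N$, and (2) for large $N$. If $g$ moves $o$ and $s_io$ as in (3), then $\phi^{-i}g\phi^i$ moves $o$ and $f^No$ by an amount bounded independently of $N$. So (3) holds for large $N$.
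\end{proof}

\begin{definition}
A \emph{gate} is a pair $\sigma=(b,e)$ in $G$ with $b^{-1}e\in\Sigma$. Its \emph{sides} are
\[
\sigma^-=\{x\in G:(x|e)_b\le K'\},\qquad\sigma^+=\{x\in G:(x|b)_e\le K'\}.
\]
We write $\sigma<\tau$ if $\sigma^+\cup\tau^-=G$.
\end{definition}

Gates resemble the curtains of \cite{PSZ24}. We have $b\in\sigma^-$ and $e\in\sigma^+$. Since $(x|e)_b+(x|b)_e=\rho(b,e)$, Lemma~\ref{lem:Schottky}(2) gives $d(\sigma^-,\sigma^+)\ge2$. In particular the sides are disjoint. It follows that $\sigma<\tau$ implies $\tau^+\subset\sigma^+$, and that $<$ is transitive.

\begin{lemma}\label{lem:gate}
For every $R$ there is $B$ such that, for every gate $\sigma=(b,e)$, if $x\in\sigma^-$, $y\in\sigma^+$ and $d(x,y)\le R$, then $d(y,b)\le B$.
\end{lemma}

\begin{proof}
We may assume that $\sigma=(1,s)$. There are finitely many possibilities for $s$ and for $u=x^{-1}y$. It suffices to show that each allows only finitely many $x$.

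We have $(x|s)_1\le K'$ and $(y|s)_1>K'+\delta$, so $(x|y)_1\le K'+\delta$. Likewise $(x|y)_s\le K'+\delta$. Fix a finite $1$-dense subset $P$ of a geodesic $[o,uo]$. Then there are $p,p'\in P$ within $K'+2\delta+1$ of $x^{-1}o$ and $x^{-1}so$ respectively. If $x_1$ and $x_2$ give the same pair $(p,p')$, then $x_1x_2^{-1}$ belongs to the finite set in Lemma~\ref{lem:Schottky}(3).
\end{proof}

Call an ordered pair of gates $\sigma=(b,e)$, $\tau=(b',e')$ \emph{aligned} if $(b|b')_e\le K$ and $(b|e')_{b'}\le K$.

\begin{lemma}\label{lem:aligned}
If $(\sigma,\tau)$ is aligned, then $\sigma<\tau$.
\end{lemma}

\begin{proof}
Let $x\notin\tau^-$. Since $(x|e')_{b'}>K+\delta$ and $(b|e')_{b'}\le K$, we have $(b|x)_{b'}\le K+\delta$. Also $\rho(b,b')\ge(e|b')_b\ge\rho(b,e)-K$. Hence
\[
(b'|x)_b=\rho(b,b')-(b|x)_{b'}\ge\rho(b,e)-2K-\delta.
\]
Therefore $(e|x)_b\ge\rho(b,e)-K'$, that is, $x\in\sigma^+$.
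\end{proof}

\subsection{A chain of gates along the sample path}
The next lemma needs no moment assumption. In place of the inductive construction in \cite{Gou22}, we cancel badly placed gates in pairs, as in the reduction of a word in a free group.

\begin{lemma}\label{lem:pivots}
Almost surely there are times $0=T_0\le T_1<T_2<\cdots$ such that the pairs $\sigma_j=(w_{T_j},w_{T_j+k_0})$, $j\ge1$, are gates with $\sigma_1<\sigma_2<\cdots$, and there is $C$ such that
\begin{equation}\label{eq:times}
T_j-T_i\le C\,(j-i+\log(e+j))\qquad\text{for all }0\le i\le j.
\end{equation}
\end{lemma}

\begin{proof}
Cut the sequence of steps into blocks of length $k_0$. Choose $\alpha>0$ with $\mu^{*k_0}(s)\ge\alpha/M$ for $s\in\Sigma$. Using independent coins, mark a block with product $s\in\Sigma$ with probability $\alpha/(M\mu^{*k_0}(s))$. Blocks are then marked independently with probability $\alpha$. Condition on the set of marked blocks and on the contents of the others. The products $s_1,s_2,\dots$ of the marked blocks are now independent and uniform in $\Sigma$. Let $\tau_i=(b_i,e_i)$ be the gate traversed during the $i$-th marked block.

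Call a pair $i<j$ \emph{bad} if $(\tau_i,\tau_j)$ is not aligned. The element $u=e_i^{-1}b_j$ depends only on $s_{i+1},\dots,s_{j-1}$, and alignment means that $(s_i^{-1}|u)_1\le K$ and $(u^{-1}s_i^{-1}|s_j)_1\le K$. So badness depends only on $s_i,\dots,s_j$. By Lemma~\ref{lem:Schottky}(1), it has probability at most $2/M$ given all $s_t$ with $t\ne i,j$.

Call a finite interval $I$ of indices \emph{reducible} if it has a non-crossing perfect matching by bad pairs. There are at most $2^{|I|}$ non-crossing perfect matchings of $I$. Given one, reveal its pairs in order of increasing length. The events already revealed never involve the two indices of the next pair. Hence
\[
\PP(I\text{ is reducible})\le2^{|I|}(2/M)^{|I|/2}=\eta^{2|I|},\qquad\eta=1/100.
\]
These events are independent for disjoint intervals. Call an index a \emph{pivot} if it lies in no reducible interval.

We claim that $\tau_i<\tau_j$ for pivots $i<j$. Start with the list $i,i+1,\dots,j$. As long as two neighbours in the current list form a bad pair, delete both. Each deleted pair spans a reducible interval, so $i$ and $j$ are never deleted. In the final list all neighbours are aligned. The claim follows from Lemma~\ref{lem:aligned} and transitivity.

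Now let $J$ be an interval of $n$ indices, and suppose that at least half of them are not pivots. Cover those by a minimal family of reducible intervals. This family splits into two families of pairwise disjoint intervals, one of which has total length at least $n/4$. So the event has probability at most
\[
\eta^{n/4}\prod_{I\cap J\ne\emptyset}(1+\eta^{|I|})\le\eta^{n/4}\exp\Big(n\sum_{l\ge1}l\eta^l\Big)\le e^{-n}.
\]
By Borel--Cantelli, for all large $j$, pivots make up at least half of every interval that ends at $j$ and has length at least $2\log j$. By the Chernoff bound, the same is true of marked blocks among all blocks, with proportion $\alpha/2$ and length a suitable multiple of $\log j$.

Let $T_1<T_2<\cdots$ be the starting times of the pivot blocks. We have shown that, for some $c>0$ and $C$, every time interval $(m,n]$ contains at least $c(n-m)-C\log(e+n)$ of them. This gives first $T_j=O(j)$ and then \eqref{eq:times}.
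\end{proof}

\subsection{Verifying the Morse property}
This step is deterministic.

\begin{lemma}\label{lem:Morse}
Let $\sigma_1<\sigma_2<\cdots$ be gates, $\sigma_k=(z_k,e_k)$. Suppose that for some $C\ge1$
\begin{equation}\label{eq:spacing}
d(z_i,z_j)\le C\,(j-i+\kappa(j))\qquad\text{for all }i\le j.
\end{equation}
Then $|z_k|\ge k-O(1)$, and there is a $\kappa$-Morse geodesic ray $\gamma$ with $d(z_k,\gamma)=O(\kappa(k))$.
\end{lemma}

\begin{proof}
Put $h(x)=\#\{k:x\in\sigma_k^+\}$. The sets $\sigma_k^+$ decrease, so $h(x)\ge k$ if and only if $x\in\sigma_k^+$. If $h(x)\le k-2$, then $x\notin\sigma_{k-1}^+$. So $x\in\sigma_k^-$, and no neighbour of $x$ lies in $\sigma_k^+$. As $h(z_1)=0$, it follows that $h$ is finite and $1$-Lipschitz. Since $h(z_k)<k\le h(e_k)$, we get $h(z_k)=k+O(1)$ and $|z_k|\ge k-O(1)$.

After discarding finitely many gates we may assume that $h(1)=0$. Put $z_0=1$ and enlarge $C$ so that \eqref{eq:spacing} still holds. For an edge path $p$ starting at $1$, let $v_k$ be the first time at which $h=k$. Note that $v_k\ge k$.

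\smallskip
\noindent\textbf{Claim.} \emph{For every $q$ there is $m_q$ such that, if $p$ is a $q$-path from $1$ to $y$ of length at most $q\,h(y)$, then $p[v_{k-1},v_k]\subset B(z_k,m_q\kappa(k))$ for $1\le k\le h(y)/2$.}
\smallskip

Put $R=2qC$. Call $k\le h(y)$ \emph{fast} if $k=0$ or $v_k-v_{k-1}\le R$. If $k\ge2$ is fast, then $p(v_{k-1}-1)\in\sigma_k^-$ and $p(v_k)\in\sigma_k^+$ are at distance at most $R+1$. Lemma~\ref{lem:gate} gives $d(p(v_k),z_k)\le B$, with $B$ independent of $k$ and $p$. After enlarging $B$, this also holds for fast $k\le1$.

At most $q\,h(y)/R\le h(y)/2$ indices are not fast. So for $1\le k\le h(y)/2$ there are consecutive fast indices $i<k\le j$, and
\[
2qC(j-i-1)\le v_j-v_i\le qC(j-i+\kappa(j))+2qB+q.
\]
Hence $j-i$ and $v_j-v_i$ are $O(\kappa(j))$, with constants independent of $k$ and $p$. As $\kappa$ is sublinear, $j=O(k)$, so $\kappa(j)=O(\kappa(k))$. Every point of $p[v_i,v_j]$ is within $v_j-v_i+B+d(z_j,z_k)=O(\kappa(k))$ of $z_k$. This proves the claim.

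Since $|z_n|=O(n)$, the claim applies with a fixed $q$ to geodesics $[1,z_n]$ for all large $n$. Let $\gamma$ be a subsequential limit of these geodesics. For each $k$ their times $v_k$ are bounded, so the conclusion of the claim holds for $\gamma$ and all $k$. In particular $d(z_k,\gamma)=O(\kappa(k))$. Moreover, a vertex $x\in\gamma[v_{k-1},v_k]$ has $|x|=O(k)$ and $h(x)\ge k-O(\kappa(k))$. Hence there is $c\in(0,1)$ such that $h(y)\ge c|y|$ whenever $|y|$ is large and $d(y,\gamma)\le c|y|$.

Let $p$ be a $q$-path from $1$ to such a point $y$. Its length is at most $2q\,h(y)/c$, so the claim applies with $2q/c$ in place of $q$. If $1\le t\le c|y|/2$ is an integer and $v_{k-1}<t\le v_k$, then $k\le t\le q|p(t)|+q$ and $k\le h(y)/2$. So $d(p(t),\gamma)=O(\kappa(k))=O(\kappa(|p(t)|))$. Thus the first $\lfloor c|y|/2\rfloor$ edges of $p$ lie in $\calN_\kappa(\gamma,m_q')$, with $m_q'$ independent of $p$ and $y$.

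Finally, let $\beta$ be a $(q,Q)$-quasi-geodesic ray with $d(\beta_R,\gamma)\le\kappa'(R)$. Choose vertices nearest to the points of $\beta|_R$ at integer times and to its endpoint, and join them by geodesics. This gives a $q'$-path whose initial segments are $q'$-close to those of $\beta|_R$, where $q'$ depends only on $\lceil\max(q,Q)\rceil$. For large $R$ the previous paragraph applies to this path. It yields $\beta|_r\subset\calN_\kappa(\gamma,m(q,Q))$ with $m(q,Q)$ independent of $r$ and $\kappa'$. For a given $r$ only bounded $q,Q$ occur in Definition~\ref{def:Morse}, so one $R$ serves for all of them. Hence $\gamma$ is $\kappa$-Morse.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Take the gates of Lemma~\ref{lem:pivots}, so that $z_j=w_{T_j}$. Since $\kappa\succ\log$, the bounds \eqref{eq:window} and \eqref{eq:times} give \eqref{eq:spacing}. Let $\gamma$ be the ray from Lemma~\ref{lem:Morse}. For $T_j\le n<T_{j+1}$, the same bounds show that $j$ is comparable to $n$ and that $d(w_n,z_j)=O(\kappa(n))$. Hence $d(w_n,\gamma)=O(\kappa(n))$ and $\ell>0$. By Theorem~\ref{thm:QRT}(1), $w_n$ converges to $w_\infty=[\gamma]$.

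Fix an enumeration of $G$, a geodesic $[1,y]$ for each $y\in G$, and a metric on $\Gamma\cup\pka G$. For $\xi\in\pka G$, let $y_j(\xi)$ be the first element of $G$ within $1/j$ of $\xi$. Let $\pi_n(\xi)$ be the first element of length $\lfloor\ell n\rfloor$ that lies on infinitely many of the geodesics $[1,y_j(\xi)]$. These maps are Borel. By Theorem~\ref{thm:QRT}(2), $\pi_n(w_\infty)$ is within $O(\kappa(n))$ of $\gamma(\ell n)$. Since $d(w_n,\gamma(\ell n))=o(n)$, Theorem~\ref{thm:ray} applies.
\end{proof}

\subsection{Verifying the bound on the steps}

\begin{lemma}\label{lem:window}
If $\kappa$ is regular and satisfies \eqref{eq:tail}, then $\mu$ has finite first moment and \eqref{eq:window} holds almost surely.
\end{lemma}

\begin{proof}
Put $X_t=|g_t|/C$, with $C$ as in \eqref{eq:tail}, and $X=X_1$. Let $\psi(y)=\inf\{s:\kappa(s)\ge y\}$. Then \eqref{eq:tail} says that $\EE\psi(X)<\infty$, and it implies $\EE X<\infty$. By regularity there are $c>0$ and $s_0$ such that $\lambda_n=c\log(n/\kappa(n))/\kappa(n)$ satisfies
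\[
0<\lambda_n\kappa(s)\le\log(s/\kappa(s))\qquad\text{for }s_0\le s\le n.
\]
Fix $n\ge s_0$, and put $x=\kappa(n)$, $\lambda=\lambda_n$ and $X'=\min(X,x)$. For $0\le y\le x$, take $s=\max(s_0,\psi(y))$ above to get $ye^{\lambda y}\le s_0+\psi(y)$. With $A=s_0+\EE\psi(X)$, it follows that $\EE X'\le A$ and $\EE e^{\lambda X'}\le1+\lambda A$.

Let $Z$ be a sum of $\lceil x\rceil\le2x$ independent copies of $X'$. The inequalities of Chebyshev and Chernoff give
\[
\PP\big(Z>(2A+1)x\big)\le\frac{2\,\EE[(X')^2]}{x},\qquad
\PP\big(Z>(2A+2/c)x\big)\le e^{-2\lambda x/c}=\frac{x^2}{n^2}.
\]
As in the Hoffmann-J{\o}rgensen inequality, stop the sum when it first exceeds $(2A+1)x$. The overshoot is at most $x$. So with $A'=4A+2+2/c$, the probability that $Z>A'x$ is at most the product of the two bounds.

Cover $\{1,\dots,n\}$ by at most $2n/x$ consecutive blocks of length $\lceil x\rceil$. The probability that some block has truncated sum greater than $A'x$ is at most $4\,\EE[\min(X,n)^2]/n$. This is summable over $n=2^k$, because $\EE X<\infty$. Also, almost surely $X_t\le\kappa(t)$ for all large $t$, so for large $n$ none of $X_1,\dots,X_n$ is truncated. Given $i\le j$ with $j$ large, take $n=2^k\in[j,2j)$. Then $\sum_{i<t\le j}X_t\le A'(j-i+2\kappa(n))\le A'(j-i+4\kappa(j))$.
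\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part (2) follows from Lemma~\ref{lem:window} and Proposition~\ref{prop:main}. For (1), put $\Delta_n=\max_{j\le n}\big|\sum_{t\le j}(|g_t|-\EE|g_1|)\big|$. By the strong law of large numbers, there are $n_1<n_2<\cdots$ with $\PP(\sup_{n\ge n_k}\Delta_n/n>1/k)\le2^{-k}$. Choose a sublinear $\kappa\succ\log$ with $\kappa(n)\ge n/k$ for $n_k\le n<n_{k+1}$. Almost surely $\Delta_n\le\kappa(n)$ for all large $n$. This gives \eqref{eq:window}, and Proposition~\ref{prop:main} applies.
\end{proof}

\section{The function $\kappa$ is optimal}\label{sec:optimal}

In this section $G$ is any finitely generated group. Let $\wid_q(x,y;r)$ be the largest value of $d(c,p)$, where $p$ is a $q$-path from $x$ to $y$, and $c$ is a vertex with $d(x,c)\le r$ on a geodesic from $x$ to $y$. The \emph{width} $\wid_q(x,y)=\wid_q(x,y;\infty)$ is symmetric and $G$-invariant. All our negative results come from the following proposition.

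\begin{proposition}\label{prop:width}
Suppose that $\pka G$ carries a $\mu$-stationary probability measure. Then for every $q$, almost surely there is $C$ such that
\[
\wid_q(w_i,w_j)\le C\kappa(|w_i|+|w_j|)\qquad\text{for all }i,j\ge0.
\]
\end{proposition}

\subsection{Widths along the sample path}
A triangle with two Morse sides has a Morse third side \cite{Cor17}. We need a version with linear bounds.

\begin{lemma}\label{lem:triangle}
Let $x,y,w\in G$, $r=d(x,y)$, and $D=\max\{\wid_{3q}(x,w;r),\wid_{3q}(y,w;r)\}$. Then $\wid_q(x,y)\le15D+6$. Moreover, for any choice of geodesics, each vertex of $[x,y]$ is within $10D+4$ of $[x,w]\cup[y,w]$.
\end{lemma}

\begin{proof}
Write $r=a+b$, $d(x,w)=a+e$ and $d(y,w)=b+e$. Let $p$ be a $q$-path from $x$ to $y$, and let $z$ be a vertex of $p$ nearest to $w$. For vertices $u\in p$ and $u'\in[z,w]$ we have $d(z,u')\le d(u,u')$ and $d(u,z)\le2d(u,u')$. So each of the two parts of $p$ ending at $z$, followed by $[z,w]$, is a $3q$-path. Hence every vertex of $[x,w]\cup[y,w]$ at distance at least $e$ from $w$ is within $D$ of $p\cup[z,w]$.

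Put $l=d(z,w)-D-1$, and suppose that $l\ge e$. The vertices of $[x,w]$ and $[y,w]$ at distance $l$ from $w$ are not within $D$ of $p$. So they are within $D$ of $[z,w]$, and within $4D$ of each other. Then $r\le(a+e-l)+4D+(b+e-l)$, that is, $l\le e+2D$. In all cases, therefore, $d(z,w)\le e+3D+1$.

Let $c_t$ be the vertex of $[x,w]$ at distance $t$ from $x$. If $t\le a-4D-2$, then $c_t$ is not within $D$ of $[z,w]$, so $d(c_t,p)\le D$. Thus $d(c_t,p)\le5D+2$ for all $t\le a$. This applies to $p=[x,y]$ as well, so $c_t$ is within $10D+4$ of the vertex of $[x,y]$ at distance $t$ from $x$. Both assertions follow for vertices of $[x,y]$ within $a$ of $x$, and by symmetry for those within $b$ of $y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:width}]
Let $\nu$ be the stationary measure. Let $E_m$ be the set of $\xi\in\pka G$ such that, for each $r\in\mathbb N$, all $w\in G$ in some neighbourhood of $\xi$ satisfy $\wid_{9q}(1,w;r)\le m\kappa(r)$. This is a $G_\delta$ set. By Theorem~\ref{thm:QRT}(2), the sets $E_m$ increase to $\pka G$. Put $\epsilon_m=1-\nu(E_m)$, and take $m\ge1$ with $\epsilon_m<1/2$.

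By stationarity, $1-\nu(w_n^{-1}E_m)$ is a non-negative martingale with mean $\epsilon_m$. By Doob's inequality, with probability at least $1-2\epsilon_m$ we have $\nu(w_n^{-1}E_m)>1/2$ for all $n$. Assume this, and let $x=w_n$. Then there is $\xi\in E_m$ with $x\xi\in E_m$. If $w\in G$ is close enough to $x\xi$, then $x^{-1}w$ is close to $\xi$. So both $\wid_{9q}(1,w;|x|)$ and $\wid_{9q}(x,w;|x|)$ are at most $m\kappa(|x|)$. Lemma~\ref{lem:triangle} gives
\[
\wid_{3q}(w_n,1)\le21m\kappa(|w_n|)\qquad\text{for all }n.
\]
Apply Lemma~\ref{lem:triangle} again, to the triple $w_i,w_j,1$, and let $m\to\infty$.
\end{proof}

\subsection{Wide elements}
Put $\omega(r)=\max\{\wid_3(1,g):|g|\le r\}$, and let $u_r$ be an element attaining the maximum.

\begin{lemma}\label{lem:wide}
If $G$ is not hyperbolic, then $\limsup\omega(r)/r>0$. If $G$ is also finitely presented, then $\liminf\omega(r)/r>0$.
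\end{lemma}

\begin{proof}
By Lemma~\ref{lem:triangle}, geodesic triangles with corners in $G$ and sides of length at most $r$ are $(10\omega(r)+5)$-slim. If $\omega(r)=o(r)$, then every asymptotic cone of $G$ is an $\mathbb R$-tree, so $G$ is hyperbolic \cite{Gro93}. If $\omega(r_j)=o(r_j)$ along a sequence, then a cone with scaling constants $\sqrt{r_j(1+\omega(r_j))}$ is an $\mathbb R$-tree. A finitely presented group with one such cone is hyperbolic, by the appendix of Kapovich and Kleiner to \cite{OOS09}.
\end{proof}

\begin{lemma}\label{lem:log}
Let $G$ be non-hyperbolic, and let $\mu$ be generating with finite first moment. If $\pka G$ carries a $\mu$-stationary probability measure, then $\limsup\kappa(t)/\log t>0$. If $G$ is also finitely presented, then $\kappa\succ\log$.
\end{lemma}

\begin{proof}
Write each element of $S$ as a product of elements in the support of $\mu$. Then $u_r$ is the product of a string of $O(r)$ steps, and this string has probability at least $e^{-O(r)}$. Let $A$ be a large constant. By Borel--Cantelli, almost surely for all large $r$ the string occurs among the first $e^{Ar}$ steps. Since $|w_n|=O(n)$, Proposition~\ref{prop:width} gives $\omega(r)=O(\kappa(e^{Ar}))$. Now apply Lemma~\ref{lem:wide}.
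\end{proof}

Given $\theta$, let $\mu_S$ be the uniform measure on $S$, and define
\[
\mu_\theta=\tfrac12\mu_S+\tfrac14\sum_{r\ge1}\theta(r)\big(\delta_{u_r}+\delta_{u_r^{-1}}\big).
\]
This measure is symmetric, generating and dominated by $\theta$.

\begin{lemma}\label{lem:moment}
Let $G$ be finitely presented and not hyperbolic. If $\pka G$ carries a $\mu_\theta$-stationary probability measure, then $\theta$ has finite mean and $\sum_n\theta\{r:r>C\kappa(n)\}<\infty$ for some $C$.
\end{lemma}

\begin{proof}
Put $X_n=1$ if the $n$-th step is drawn from $\mu_S$, and $X_n=r$ if it is drawn from the $r$-th summand. Let $Z_n=X_1+\dots+X_n$. We have $|g_n|\le X_n$, and $X_n=O(1+\wid_3(1,g_n))$ by Lemma~\ref{lem:wide}. So Proposition~\ref{prop:width} gives $X_n=O(\kappa(Z_n))$ almost surely. In particular $X_{n+1}\le Z_n$ for all large $n$.

By a theorem of Kesten \cite{Kes71}, this forces $\EE X_1<\infty$. We include a proof. Put $F(t)=\PP(X_1>t)$ and $I(t)=\EE\min(X_1,t)=\int_0^tF$. The conditional Borel--Cantelli lemma gives $\sum F(Z_n)<\infty$ almost surely. The non-negative variables $V_n=\min(X_{n+1},Z_n)F(Z_n)/I(Z_n)$ have conditional means $F(Z_n)$, so $\sum V_n<\infty$ almost surely. For large $n$ we have $\log I(Z_{n+1})-\log I(Z_n)\le V_n$. Hence $I$ is bounded, and $\EE X_1<\infty$.

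It follows that $Z_n=O(n)$ and $X_n=O(\kappa(n))$ almost surely. By the second Borel--Cantelli lemma, the series converges for some $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Hitting measures are stationary. So Lemmas~\ref{lem:log} and~\ref{lem:moment} give (3) and the necessity in (1) and (2). The sufficiency in (2) is Theorem~\ref{thm:A}. In (1), Lemma~\ref{lem:window} gives \eqref{eq:window} for $\log$, hence for every $\kappa\succ\log$, and Proposition~\ref{prop:main} applies.
\end{proof}

\section{Appendix: A Morse element is not enough}

We prove Theorem~\ref{thm:C}. The group is a limit of hyperbolic groups, as in \cite{OOS09}. At each stage we add exponentially many relators, as in random quotients of low density \cite{Gro93,Oll04}, so that a typical sample path runs along a definite proportion of a relator. The relators have only sublinear overlap with the axis of a fixed element $a$, and this keeps $a$ Morse; compare \cite{AZ26}.

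\subsection{Two results on hyperbolic groups}
Let $H$ be a non-elementary hyperbolic group with $\delta$-hyperbolic Cayley graph. Let $\calR$ be a finite set of words closed under cyclic shifts and inversion. A prefix $U$ of $R\in\calR$ is an \emph{$\epsilon$-piece} if there are a prefix $U'$ of some $R'\in\calR$ and elements $y,z$ of length at most $\epsilon$ such that $U'=yUz$ and $yRy^{-1}\ne R'$ in $H$. The following is the Greendlinger lemma of \cite[Section 4.1]{OOS09}, with parameter $1/100$.

\begin{theorem}\label{thm:Green}
Let $\epsilon\ge2\delta$. Suppose that each $R\in\calR$ is geodesic in $H$, has length greater than $10^8\epsilon$, and has no $\epsilon$-piece of length at least $|R|/100$. Let $N$ be the normal closure of $\calR$. Then $H/N$ is $(4\max|R|)$-hyperbolic. Every geodesic word representing a non-trivial element of $N$ has a subword equal in $H$ to $yUz$, where $|y|,|z|\le\epsilon$ and $U$ is a prefix of some $R\in\calR$ with $|U|>0.77|R|$.
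\end{theorem}

An \emph{axis} of an infinite order element $W=xRx^{-1}$, where $R$ is a shortest word conjugate to $W$, is the bi-infinite path through $x$ labelled by the powers of $R$. Its subpaths of length at most $|R|$ are geodesic. So it is a uniform quasi-geodesic when $|R|$ is large. The next statement is due to Maher and Tiozzo \cite{MT18,MT21}; see also \cite{MS19,AH21}.

\begin{theorem}\label{thm:generic}
Let $F$ be the maximal finite normal subgroup of $H$, and let $(w_m)$ be driven by a finitely supported symmetric generating measure. For all $D,\zeta>0$, the following holds with probability tending to $1$. The element $w_m$ has infinite order, its axis $\alpha$ passes within $\zeta m$ of $1$, and every $g\in H$ that carries a subpath of $\alpha$ of length at least $\zeta m$ into the $D$-neighbourhood of $\alpha$ lies in $\langle w_m\rangle F$.
\end{theorem}

\subsection{One step of the construction}
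Let $G_0$ be an infinite hyperbolic group with property (T), for example a cocompact lattice in $\operatorname{Sp}(2,1)$. Fix a finite symmetric generating set $S$ and an element $a$ of infinite order. In every quotient of $G_0$ we use the image of $S$ and of the lazy measure $\mu=\frac12(\delta_1+\mu_S)$. Put $v=|S|+1$.

By property (T), there is $\lambda<1$ which bounds the norm of the Markov operator on $\ell^2(H)$ for every infinite quotient $H$. Thus
\begin{equation}\label{eq:gap}
\PP(w_j=h)\le\lambda^j\qquad\text{for all }h\in H.
\end{equation}
Fix an integer $K\ge1000$ with $v^3\lambda^{K/300}<1$. Since $\PP(|w_j|\le j/K)\le v^{j/K}\lambda^j\to0$, the drift is at least $1/K$ in every infinite quotient. It is essential that $K$ does not depend on the quotient.

\begin{proposition}\label{prop:step}
Let $H$ be a hyperbolic quotient of $G_0$ in which $a$ has infinite order, let $\ell$ be the drift in $H$, and let $A\ge10$. For all large $n$, with $L=K\ell n$, there is a quotient $\bar H=H/N$ with the following properties.
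\begin{enumerate}
\item $\bar H$ is $5L$-hyperbolic, non-trivial elements of $N$ have length at least $3L/4$, and each power of $a$ has the same length in $\bar H$ as in $H$.
\item With probability at least $1/2$, $\wid_{7K}(1,w_n)\ge n/(6K)$ in $\bar H$.
\item Every path in $\bar H$ of length at most $AL$ from $a^{-i}$ to $a^j$, where $i,j>0$, meets $B(1,L/A)$.
\end{enumerate}
\end{proposition}

The group $H$ is non-elementary, being infinite with property (T). Below, $O(\cdot)$ and $o(\cdot)$ denote deterministic bounds as $n\to\infty$, which may depend on $H$ and $A$. Fix $\epsilon\ge2\delta$.

\begin{lemma}\label{lem:relators}
For large $n$ there is a set $\calR$ of words of length $L+o(n)$ which satisfies the hypotheses of Theorem~\ref{thm:Green} and the following.
\begin{enumerate}
\item[(a)] For each fixed $D$, if a subword of a word of $\calR$ labels a path in the $D$-neighbourhood of a coset $h\langle a\rangle$, then it has length $o(n)$.
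\item[(b)] With probability at least $1/2$, there is a bi-infinite path $\alpha$, labelled by the powers of a word of $\calR$, with $d(1,\alpha(0))=o(n)$ and $d(w_n,\alpha(\ell n))=o(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=Kn$, and consider the random word $W=g_1\cdots g_m$. By Theorem~\ref{thm:A}, the walk sublinearly tracks a geodesic ray. Combine this with Theorem~\ref{thm:generic}, letting $D=D_n\to\infty$ and $\zeta=\zeta_n\to0$ slowly. With probability tending to $1$, the conclusion of that theorem holds, and $W$ has an axis $\alpha$, labelled by the powers of a word $R$, such that
\begin{equation}\label{eq:axis}
|R|=L+o(n),\qquad d(w_i,\alpha(\ell i))=o(n)\quad\text{for }0\le i\le m.
\end{equation}
Call $W$ \emph{good} if it has these properties and centralizes $F$.

The centralizer of $F$ is a normal subgroup of some finite index $\iota$, and the lazy walk equidistributes in the quotient. So, given the first $n$ letters, $W$ centralizes $F$ with probability $1/\iota+o(1)$. Call a word $u$ of $n$ letters \emph{extendable} if, given that $W$ begins with $u$, it is good with probability at least $1/(2\iota)$. By Markov's inequality, $g_1\cdots g_n$ is extendable with probability tending to $1$.

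There are at most $v^n$ extendable words. We go through them in turn, and choose for each $u$ a good word $W_u$ beginning with $u$, with associated word $R_u$, subject to the following condition.
\begin{itemize}
\item[$(*)$] No subword of $W_u$ with at least $m/300$ letters, lying after the $n$-th letter, equals $yVz$ in $H$, where $|y|,|z|\le n$ and $V$ is a subword of a cyclic shift of an earlier $R_{u'}^{\pm1}$.
\end{itemize}
By \eqref{eq:gap}, a random extension of $u$ violates $(*)$ with probability $O(n^4v^{3n}\lambda^{Kn/300})=o(1)$. So the choice is possible. Let $\calR$ consist of the cyclic shifts of all the $R_u^{\pm1}$. These words are geodesic, and (b) holds by \eqref{eq:axis}.

We check the condition on pieces. Let $U,U'$ be prefixes of $R_1,R_2\in\calR$ with $U'=yUz$, $|y|,|z|\le\epsilon$ and $|U|\ge|R_1|/100$. Then $U$ and $U'$ label geodesics of length at least $L/100-o(n)$ at bounded Hausdorff distance.

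Suppose first that $R_1,R_2$ come from different extendable words, and let $u$ be the later one. From the arc of the cyclic word $R_u$ in question, remove the part with parameter in $[0,\ell n]$. As $\ell n\le L/1000$, there remains a subarc of length at least $L/250$ with parameters in $[\ell n,|R_u|]$. By \eqref{eq:axis}, this contradicts $(*)$.

So $R_1$ and $R_2$ come from the same $W=W_u$. They are read along its axis from vertices $x_1$ and $x_2$, and $x_iR_ix_i^{-1}=W^{\pm1}$ according to the direction of reading. The element $g=x_2yx_1^{-1}$ carries the path labelled $U$ to within bounded distance of the path labelled $U'$. Since $W$ is good, $g$ lies in $\langle W\rangle F$ and commutes with $W$. It therefore preserves the direction of the axis, so the two signs agree and $yR_1y^{-1}=R_2$. Thus $U$ is not a piece.

For (a), we may assume that the path lies on the axis of some $W_u$. The element $hah^{-1}$ moves it by a bounded amount. This element has infinite order and bounded translation length, so it does not lie in $\langle W_u\rangle F$ for large $n$. Hence the path is shorter than $\zeta_nm$.
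\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $N$ be the normal closure of $\calR$.

(1) Hyperbolicity is part of Theorem~\ref{thm:Green}. Let $1\ne g\in N$, and consider a geodesic triangle with corners $1,g,a^t$. By Theorem~\ref{thm:Green}, the side $[1,g]$ fellow-travels a subword of a relator for length at least $0.77L-o(n)$. The side $[1,a^t]$ stays within $O(1)$ of $\langle a\rangle$. By (a), all but $o(n)$ of this subword therefore fellow-travels $[a^t,g]$. Hence
\begin{equation}\label{eq:far}
d(g,\langle a\rangle)\ge3L/4\qquad\text{for all }1\ne g\in N.
\end{equation}
Going round the relator the other way gives an element of $N$ closer to $a^t$ than $g$ is. So the point of $N$ nearest to $a^t$ is $1$, and $a^t$ keeps its length in $\bar H$.

(2) Let $\alpha$ be as in (b), labelled by the powers of $R$. A geodesic $[1,w_n]$ in $H$ has length $L/K+o(n)$, so it remains geodesic in $\bar H$. A middle vertex $c$ of it is within $o(n)$ of $\alpha(\ell n/2)$. In $\bar H$ the path $\alpha$ closes up to a loop of length $|R|$. Go from $1$ to $\alpha(0)$, backwards round the loop to $\alpha(\ell n)$, and then to $w_n$. Each point of the middle part has a lift $\alpha(t)$ with $\ell n/2\le|t-\ell n/2|\le|R|/2$, and its other lifts are at least $3L/4$ from this one. So, with $r=\ell n/3$, our path avoids $B(c,r)$ in $\bar H$. Its length is at most $2L=6Kr$.

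Give weight $7K$ to the edges contained in $B(c,r)$, and weight $1$ to all others. A path of least weight from $1$ to $w_n$ is a $7K$-path of weight at most $6Kr$. It cannot meet $B(c,r/2)$, since its weight would then be at least $7K(r-2)$. Hence $\wid_{7K}(1,w_n)\ge r/2\ge n/(6K)$.

(3) We count signed overlaps with lifts of a segment of the axis of $a$, in the manner of the counting quasimorphisms of \cite{EF97}. Now put $r=L/A$. Let $s$ be least with $|a^{s+1}|>r/4$, and define $f(x)=d(x,a^{-s})-d(x,a^s)$ on $H$. The geodesic $I=[a^{-s},a^s]$ lies within $O(1)$ of both $\langle a\rangle$ and $B(1,r/4)$. By hyperbolicity, $|f(y)-f(x)|$ is twice the length along which $[x,y]$ fellow-travels $I$, up to $O(1)$. Choose geodesics equivariantly and put
\[
\Phi(x,y)=\sum_{g\in N,\ d(g,[x,y])\le r/2}\big(f(g^{-1}y)-f(g^{-1}x)\big).
\]
This function is $N$-invariant. If $d(x,y)=O(L)$, the sum has $O(1)$ terms, because $N$ is $3L/4$-separated. Each omitted $g\in N$ would contribute $O(1)$. Summing over the union of three index sets, we find that for points at mutual distance $O(L)$,
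\begin{equation}\label{eq:cocycle}
\Phi(x,z)=\Phi(x,y)+\Phi(y,z)+O(1).
\end{equation}
By (a), $\Phi(x,xR)=o(n)$ for all $x\in H$ and $R\in\calR$.

We claim that $\Phi(x,gx)=o(n)$ whenever $g\in N$ and $d(x,gx)\le2AL$. If $g\ne1$, Theorem~\ref{thm:Green} gives a vertex $b$ within $\epsilon$ of $[x,gx]$ from which more than $0.77$ of a relator $R$ runs along $[x,gx]$. Put $g'=bR^{-1}b^{-1}g\in N$. Then
\[
d(x,g'x)\le d(x,gx)-0.54|R|+4\epsilon\le d(x,gx)-L/2.
\]
By invariance $\Phi(bR,gx)=\Phi(b,g'x)$, so \eqref{eq:cocycle} gives
\[
\Phi(x,gx)=\Phi(x,b)+\Phi(b,bR)+\Phi(b,g'x)+O(1)=\Phi(x,g'x)+o(n).
\]
The claim follows after at most $4A$ such steps.

Suppose that a path as in (3) avoids $B(1,r)$. It lifts to a path in $H$ from $a^{-i}$ to $ga^j$, for some $g\in N$, which stays more than $r$ away from $N$. Cut the lift into $O(1)$ pieces of length at most $r/2$. On the endpoints of each piece $\Phi$ is an empty sum, so $\Phi(a^{-i},ga^j)=O(1)$. By (1), $d(a^{-i},a^j)\le AL$ in $H$, so $d(a^j,ga^j)\le2AL$. The claim and \eqref{eq:cocycle} now give $\Phi(a^{-i},a^j)=o(n)$.

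On the other hand, by \eqref{eq:far}, only the identity contributes to $\Phi(a^{-i},a^j)$. Since $|a^i|,|a^j|>r$, we have $i,j>s$. So
\[
\Phi(a^{-i},a^j)=2d(a^{-s},a^s)+O(1)=L/A+O(1).
\]
This is a contradiction for large $n$.
\end{proof}

\subsection{The limit group}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Obtain $G_k$ from $G_{k-1}$ by Proposition~\ref{prop:step}, with $A=k+10$ and parameters $n_k,L_k$. Choose $n_1$ so large that $S$ injects, and $n_{k+1}$ so large that $L_{k+1}\ge200Kn_k$. Let $G$ be the direct limit. It has property (T). The $L_k$ increase, so the kernel of $G_k\to G$ has no non-trivial element shorter than $3L_{k+1}/4$. The powers of $a$ have the same lengths in $G$ as in $G_0$, so $\langle a\rangle$ is a quasi-geodesic in $G$.

Suppose that $a$ is not Morse in $G$. A quasi-geodesic is Morse if and only if its divergence is completely superlinear \cite{ACGH17}. So there is $C$ such that, for arbitrarily large $r$, some path of length at most $Cr$ joins two powers $a^{-i}$ and $a^j$, with $i,j>0$, and avoids $B(1,r)$. Let $k$ be least with $2Cr<3L_{k+1}/4$. Then $k\to\infty$ with $r$, and $r\ge3L_k/(8C)$. The path, closed up by a geodesic of $G_0$, is a loop of length at most $2Cr$. So it lifts to a path in $G_k$ from $a^{-i}$ to $a^j$ that avoids $B(1,r)$.

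A geodesic of $G_0$ from $a^{-i}$ to $a^j$ passes uniformly close to $1$, and it remains geodesic in $G_k$. After rescaling by $1/L_k$, the group $G_k$ is $5$-hyperbolic. By \cite[Proposition III.H.1.6]{BH99}, $r/L_k$ is at most a constant multiple of $\log(2+Cr/L_k)$. So $r\le C'L_k$, with $C'$ independent of $k$. For large $k$ this contradicts Proposition~\ref{prop:step}(3). Hence $a$ is Morse.

A $7K$-path from $1$ to $w_{n_k}$ in $G_k$ lies in $B(1,14Kn_k)$, and this ball embeds isometrically in $G$. So for every $k$, with probability at least $1/2$, we have $\wid_{7K}(1,w_{n_k})\ge n_k/(6K)$ in $G$. If some $\pka G$ carried a $\mu$-stationary probability measure, Proposition~\ref{prop:width} would give $\wid_{7K}(1,w_n)=o(n)$ almost surely, a contradiction. Finally, $\mu$ and $\mu_S$ have the same stationary measures.
\end{proof}

\end{document}
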